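\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

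\title{Stabilization indices that detect wild monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a curve of genus $g\geq 2$ over a complete discretely valued
field $K$ with algebraically closed residue field of characteristic
$p$, and let $L/K$ be the smallest extension over which $X$ has stable
reduction. The stabilization index of Halle and Nicaise equals $[L:K]$
in the tame case. Obus and Turchetti showed that this can fail in the
wild case, even for potentially Mumford curves.

We define indices $e_m(X)$, using the multiplicities of the essential
divisors of a determinantal $m$-canonical form on a power of $X$. We
prove that $e_m(X)=[L:K]$ for every curve and every $p$ as soon as
$m\geq 76$, and that the essential divisors determine the field $L$
itself. One can take $m=1$ if $p\geq 13$, or if $p\geq 5$ and $X$ is
potentially Mumford. We also prove a version in higher dimension.
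\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sintro}

Fix a field $K$, complete for a discrete valuation, whose residue field
$k$ is algebraically closed of characteristic $p>0$. Let $X/K$ be a
smooth, projective, geometrically connected curve of genus $g\geq 2$.
Its \emph{monodromy extension} is the smallest extension $L/K$ over
which it has stable reduction. This extension is Galois, and
$G=\Gal(L/K)$ acts faithfully on the special fiber of the stable model.
When $L/K$ is tame, its degree can be read off from the multiplicities
in a regular model of $X$ over $\mc{O}_K$. We show that multiplicities
over $\mc{O}_K$ determine $[L:K]$ with no tameness assumption, provided
that they are taken on a suitable power of $X$.

We first recall the weights of \cite{MN}. Let $Z$ be a smooth proper
$K$-variety and $\theta$ a nonzero $m$-canonical form on $Z$. By a
\emph{divisor over $Z$} we mean an irreducible component $V$ of the
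special fiber of a normal $\mc{O}_K$-model of $Z$, identified with the
valuation that it defines on $K(Z)$. If $V$ has multiplicity $N_V$, its
\emph{weight} is
\[
\wt_\theta(V)=\frac{\ord_V(\theta)+m}{N_V},
\]
where $\theta$ is regarded as a rational section of the $m$th power of
the relative canonical sheaf. A divisor is \emph{essential} for
$\theta$ if no divisor over $Z$ has smaller weight.

Now let $f_1,\dots,f_n$ be a basis of $H^0(X,\omega_X^{m})$. Thus $n=g$
if $m=1$, and $n=(2m-1)(g-1)$ if $m\geq 2$. The determinant
\[
\Delta_m=\det\big(f_i(x_j)\big)_{1\leq i,j\leq n}
\]
is a nonzero $m$-canonical form on $X^n$. Changing the basis multiplies
it by a constant, and does not change its essential divisors. We write
$e_m(X)$ for the gcd of their multiplicities. This definition involves
no extension of $K$.

To state our results we need two numbers attached to $L$. Let
$\delta(L/K)$ be its logarithmic different (\S\ref{Sdifferent}), which
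vanishes exactly in the tame case. Let $\Delta_m^{\st}$ be the
determinant formed from an $\mc{O}_L$-basis of the $m$-canonical forms
on the stable model, and let $c_m$ be the valuation of the constant
$\Delta_m^{\st}/\Delta_m$.

\begin{defn}\label{Ddetect}
We say that $\Delta_m$ \emph{detects} $L$ if the following hold.
\begin{enumerate}[\upshape (i)]
\item The essential divisors for $\Delta_m$ over $X^n$ are the
restrictions of the essential divisors for $\Delta_m$ over $X_L^n$.
Their weight is
\[
w_m=m\big(1+\delta(L/K)\big)-c_m.
\]
\item Their multiplicities are all divisible by $[L:K]$, and at least
one equals $[L:K]$. In particular, $e_m(X)=[L:K]$.
\item If $H$ is the completion of $K(X^n)$ at an essential divisor of
least multiplicity, then $L$ is the algebraic closure of $K$ in the
maximal unramified extension of $H$.
\end{enumerate}
\end{defn}

Our main theorem has no hypothesis on the genus $g\geq 2$, the index,
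the reduction type, or the characteristic.

\begin{theorem}\label{Tmain}
If $m\geq 76$, then $\Delta_m$ detects the monodromy extension of $X$.
\end{theorem}

Outside of small characteristics, ordinary differential forms are
enough.

\begin{theorem}\label{Tcanonical}
Suppose that $p\geq 13$, or that $p\geq 5$ and $X_L$ is a Mumford
curve. Then the canonical form $\Delta_1$ on $X^g$ detects the
monodromy extension of $X$.
\end{theorem}

Our third theorem concerns a smooth, projective, geometrically
connected $K$-variety $X$ of any positive dimension with $\omega_X$
ample. Let $L/K$ be finite Galois. By a \emph{stable model} of $X_L$ we
mean a flat projective $\mc{O}_L$-model $\mc{Y}$ with reduced special
fiber and ample $\Q$-Cartier relative canonical divisor, such that
every fiber power of $\mc{Y}$ forms a log canonical pair with its
special fiber. The stable model of a curve has these properties. The
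form $\Delta_m$ and Definition~\ref{Ddetect} make sense in this
setting.

\begin{theorem}\label{Thigher}
Suppose that $X_L$ has a stable model to which the action of
$\Gal(L/K)$ extends, and that the action on the special fiber is
faithful. Then $\Delta_m$ detects $L$ for all sufficiently large and
divisible $m$.
\end{theorem}

\begin{remark}
We do not use resolution of singularities. If a regular snc-model of
$X^n$ is available, then $e_m(X)$ is the gcd of the multiplicities of
those components of its special fiber that have least weight. Indeed,
these components are essential, and every essential divisor is monomial
with respect to them (\cite[Theorem~4.7.5]{MN}).
\end{remark}

\begin{remark}
If $\Delta_1$ is formed from a basis of the N\'eron differentials of
the Jacobian, then $c_1$ is Chai's base change conductor \cite{Chai}.
Under the hypotheses of Theorem~\ref{Tcanonical}, the least weight of
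$\Delta_1$ thus measures the difference between this conductor and the
different of $L/K$.
\end{remark}

\begin{remark}
These results do not recover $L$ from the reduction type of $X$ itself,
and Theorem~\ref{Thigher} assumes that a stable model exists. We have
not optimized the constant $76$. The conclusion of
Theorem~\ref{Tcanonical} fails for some curves when $p=5$ or $7$
(\S\ref{Sexample}), and we do not know whether it holds for all curves
when $p=11$.
\end{remark}

\subsection{Motivation}\label{Smotivation}
The \emph{stabilization index} $e(X)$ of Halle and Nicaise \cite{HN} is
the lcm of the multiplicities of the principal components of the
minimal regular snc-model of $X$. By Saito's criterion \cite{Saito87},
$L/K$ is tame if and only if $p\nmid e(X)$, and in that case
$e(X)=[L:K]$. Lorenzini \cite{Lorenzini} asked what remains of this
relation under wild ramification. Neither number divides the other in
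general. Halle and Nicaise asked whether equality holds for curves of
index one with potentially multiplicative reduction
(\cite[Question~10.1.1]{HN}). Obus and Turchetti \cite{OT} proved that
$e(X)$ then divides $[L:K]$, and constructed, for every $p$, such
curves with $e(X)\mid p$ and $[L:K]=p^2$. Fantini and Turchetti
\cite{FT} used the minimal triangulation of the Berkovich curve to
obtain another divisor of $[L:K]$, with equality in the tame case.

For an elliptic curve one has $n=1$, and an inspection of the Kodaira
types shows that $e_m(X)=e(X)$. So $e(X)$ and $e_m(X)$ are two
extensions of the same invariant to higher genus.
Theorem~\ref{Tmain} says that the second one satisfies, for all curves
of genus at least $2$, the equality that Halle and Nicaise asked for.
For instance, the examples of \cite{OT} have $e_m(X)=p^2$ for
$m\geq 76$, and also for $m=1$ when $p\geq 5$.

Essential divisors go back to Kontsevich and Soibelman \cite{KS}. The
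relation between weights and differents is studied by Temkin
\cite{Temkin} and, for base change of curves, by Waeterschoot
\cite{Waeterschoot}. Brown and Mazzon \cite{BM} describe essential
skeletons of products under semistability hypotheses. The forms
$\Delta_m$ are the Slater determinants used by Berman \cite{Berman} in
complex geometry.

\subsection{Techniques and outline}\label{Stechniques}
Let $\mc{Y}$ be the stable model. The quotient $\mc{Y}^n/G$ is a model
of $X^n$ with wild quotient singularities, which need not be log
canonical. We must show that no divisor over these singularities is
essential. By the base change formula of \S\ref{Sweights}, this means
that $\Delta_m^{\st}$ must vanish along each divisor to an order that
outweighs $m$ times the logarithmic different at that divisor.

Evaluation at the $n$ coordinates filters the canonical ring of the
special fiber of $\mc{Y}$, and the order of $\Delta_m^{\st}$ is the sum
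of the jumps of this filtration in degree $m$. The evaluation maps are
Galois equivariant. In \S\ref{Sinterpolation}, we use this and Lagrange
interpolation to show that the last ramification group forces certain
sections to lie deep in the filtration. The residue fields involved are
imperfect, and we pass to perfect ones by a theorem of Saito
\cite{SaitoGraded}.

In \S\ref{Smain}, we multiply these sections together. The resulting
bound is quadratic in $m$, and working one orbit of components at a
time makes it independent of the genus. This proves
Theorem~\ref{Tmain}. In \S\ref{Scanonical}, we prove
Theorem~\ref{Tcanonical} by counting Jordan blocks. The binomial
coefficient that appears there is the one in Yasuda's criterion
\cite{Yasuda} for linear $\Z/p$-quotients to be log terminal; for
larger wild groups such questions cannot be reduced to cyclic subgroups
\cite{Yamamoto}. Theorem~\ref{Thigher} is proved in \S\ref{Shigher}.

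\begin{notation}
We write $v$ for the valuation on any valued extension of $K$, always
normalized by $v(K^\times)=\Z$. If $F$ is a discretely valued extension
of $K$, then $\eps_F$ is the valuation of a uniformizer of $F$. We fix
a prime $\ell\neq p$.
\end{notation}

\section{Preliminaries}\label{Sprelims}

\subsection{Differents and conductors}\label{Sdifferent}
Let $F'/F$ be a finite separable extension of complete discretely
valued extensions of $K$, with arbitrary residue fields. Let
$\dd(F'/F)$ be the valuation of its different. The \emph{logarithmic
different} is
\[
\delta(F'/F)=\dd(F'/F)+\eps_{F'}-\eps_F.
\]
It is nonnegative, it is additive in towers, and it vanishes if and
only if $F'/F$ is tame. Hence it is unchanged by a tame extension of
$F$.

Suppose that $F'/F$ is Galois and that its group $Q\neq 1$ equals its
wild inertia subgroup. Let $(Q^r)$ be the non-logarithmic ramification
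filtration of Abbes and Saito \cite{AS}. The \emph{conductor} $c(F'/F)$
is $r\eps_F$, where $r$ is the largest index with $Q^r\neq 1$. We use
three properties.
\begin{enumerate}[\upshape (R1)]
\item If $F\subseteq F_1\subsetneq F_2\subseteq F'$ with $F_2/F_1$
Galois, then $c(F_2/F_1)\leq c(F'/F)$ (\cite[Proposition~3.7]{AS}).
\item If $\mc{O}_{F'}=\mc{O}_F[z]$, then (\cite[\S6]{AS})
\[
c(F'/F)=\sum_{\tau\neq 1}v(\tau z-z)+\max_{\tau\neq 1}v(\tau z-z).
\]
This applies to every extension of degree $p$, and gives
$\dd=(1-1/p)c$ in that case.
\item There is a complete discretely valued extension $M/F$, with
ramification index $1$ and perfect residue field, such that
$\Gal(MF'/M)^r=Q^r$ for all $r>1$
(\cite[Propositions~1.1.10, 1.1.12, and \S4.2]{SaitoGraded}). Since
$Q^r=Q$ for $r$ close to $1$, the extension $MF'/M$ is totally ramified
with group $Q$, and $c(MF'/M)=c(F'/F)$.
\end{enumerate}

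\subsection{Weights and base change}\label{Sweights}
The following notation is in force for the rest of the paper, and
covers all three theorems. Let $\mc{Y}$ be the stable model of $X_L$,
let $C$ be its special fiber, and let $\omega$ be its relative
canonical sheaf. Let $r$ be a nonnegative multiple of the Cartier index
of $\omega$, which is $1$ for curves. Write $\omega^r$ for the
corresponding line bundle, and put
\[
\Lambda_r=H^0(\mc{Y},\omega^r),\qquad
R_r=\Lambda_r\otimes_{\mc{O}_L}k\subseteq H^0(C,\omega^r|_C).
\]
The last inclusion is an equality for large $r$, and for all $r$ if $X$
is a curve. We take $m$ to be a multiple of the Cartier index.

Let $x$ be a divisor over $X^n$, and let $y$ be a divisor over $X_L^n$
that restricts to $x$. Let $H\subseteq H'=HL$ be the corresponding
completions of the function fields, and let $\kappa$ be the residue
field of $H'$. The multiplicity of $x$ is $1/\eps_H$. The extension
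$H'/H$ is Galois, with group contained in $G$. We write $P$ for its
wild inertia subgroup, and set
\[
\delta(y)=\delta(H'/H)=\delta(H'/H'^P).
\]

Let $b(y)\geq 0$ be the valuation at $y$ of $\Delta_m^{\st}$, viewed as
a section of $\omega^m\boxtimes\cdots\boxtimes\omega^m$ on $\mc{Y}^n$.
Let $a(y)\geq 0$ be $\eps_{H'}$ times the log discrepancy of $y$ with
respect to the pair $(\mc{Y}^n,C^n)$.

\begin{lemma}\label{Lweight}
We have $\wt_{\Delta_m}(x)=w_m+b(y)+m\,a(y)-m\,\delta(y)$.
\end{lemma}

\begin{proof}
Put $o_x=\eps_H\ord_x(\Delta_m)$ and $o_y=\eps_{H'}\ord_y(\Delta_m)$,
where the orders are taken relative to $\mc{O}_K$ and $\mc{O}_L$,
respectively. The canonical module of the valuation ring of $y$ over
$\mc{O}_K$ can be computed through the valuation ring of $x$ or through
$\mc{O}_L$. Comparing the two gives
\[
o_x+m\,\dd(H'/H)=o_y+m\,\dd(L/K).
\]
By the definitions of $a(y)$, $b(y)$, and $c_m$, we have
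\[
o_y=b(y)-c_m+m\big(a(y)-\eps_{H'}+\eps_L\big).
\]
Substitute these into $\wt_{\Delta_m}(x)=o_x+m\eps_H$.
\end{proof}

\begin{prop}\label{Pcriterion}
The form $\Delta_m$ detects $L$ if the following two conditions hold.
\begin{enumerate}[\upshape (A)]
\item There is $\beta>1$ such that $b(y)\geq\beta m\,\delta(y)$ for all
$y$.
\item If $a(y)=b(y)=0$, then the inertia group of $H'/H$ is trivial.
\end{enumerate}
\end{prop}

\begin{proof}
Since $C$ is reduced, there are $n$ smooth points of $C$ that impose
independent conditions on $R_m$. The corresponding component $y_0$ of
$C^n$ has multiplicity $1$ over $L$, and $a(y_0)=b(y_0)=0$. So the
essential divisors over $X_L^n$ are those with $a(y)=b(y)=0$. By
Lemma~\ref{Lweight} and (A),
\[
\wt_{\Delta_m}(x)\geq w_m+m\,a(y)+(1-1/\beta)\,b(y),
\]
and the weight equals $w_m$ exactly when $a(y)=b(y)=0$. This proves
part (i) of Definition~\ref{Ddetect}.

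For such $y$, condition (B) gives $\eps_H=\eps_{H'}$. The multiplicity
of $x$ is therefore $[L:K]$ times that of $y$, which proves (ii). If it
equals $[L:K]$, then the maximal unramified extension of $H$ contains
$L$ and has the same value group as $L$. Every finite extension of $L$
is totally ramified, so (iii) follows.
\end{proof}

\begin{lemma}\label{Linertia}
If $X$ is a curve and $m\neq 2$, then \textup{(A)} implies
\textup{(B)}.
\end{lemma}

\begin{proof}
Suppose that $a(y)=b(y)=0$, and let $\tau$ lie in the inertia group.
The projections $X^n\to X$ give points $\xi_1,\dots,\xi_n\in X(H)$.
Their reductions $\ol{\xi}_j\in C(\kappa)$ are fixed by $\tau$. As
$b(y)=0$, evaluation is a $\tau$-equivariant isomorphism
\[
R_m\otimes_k\kappa\longrightarrow\bigoplus_{j}\ol{\xi}_j^{\,*}\omega^m.
\]

The pair $(\mc{Y}^n,C^n)$ is toroidal, so $a(y)=0$ means that $y$ is a
monomial valuation. Hence its projection to each factor is a type 2
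point of the skeleton of $\mc{Y}$. If this point is a vertex, then
$\ol{\xi}_j$ lies over the generic point of a component of $C$, on
which $\tau$ must act trivially. Otherwise it lies inside an edge, and
$\ol{\xi}_j$ is a node. In that case $\tau$ acts trivially on the
residue field of the type 2 point, so it does not reverse the edge. It
therefore preserves the two branches at the node, and acts trivially on
the fiber of $\omega$ there.

It follows that $\tau$ acts trivially on $R_m$. If $m\geq 3$, then
$\omega^m$ is very ample and $\tau=1$. If $m=1$, note that (A) gives
$\delta(y)=0$, so $\tau$ has order prime to $p$. It acts trivially on
the Lie algebra of $\Pic^0(C)$, hence on $\Pic^0(C)$. By
\cite[Theorem~1.13]{DM}, it acts trivially on $C$, so again $\tau=1$.
\end{proof}

\subsection{Orders of automorphism groups}\label{Sgroups}
We use Schur's form of Minkowski's bound (see \cite[\S2]{SerreBounds}).
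If a finite $p$-group $Q$ has a faithful representation of dimension
$h$ in characteristic zero with rational character, then
\begin{equation}\label{Eschur}
\log_p|Q|\leq\sum_{i\geq 0}\left\lfloor\frac{h}{p^i(p-1)}\right\rfloor
\leq\frac{ph}{(p-1)^2}.
\end{equation}

\begin{lemma}\label{Lgroups}
Let $(U_j)$ be a finite family of smooth connected $k$-curves, where
$U_j$ has genus $g_j$ and $n_j$ punctures. Assume that
$d_j=2g_j-2+n_j>0$ for all $j$.
\begin{enumerate}[\upshape (i)]
\item If a finite $p$-group $Q$ acts faithfully on $\coprod_jU_j$, then
$\log_p|Q|\leq 4\sum_jd_j$.
\item An abelian $p$-subgroup of $\Aut(U_j)$ has order at most $6d_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the $U_j$ are hyperbolic, $Q$ acts faithfully on
$\bigoplus_jH^1(U_j,\Q_\ell)$, and the character is rational. The $j$th
summand has dimension $d_j+1$ if $n_j>0$, and $d_j+2$ if $n_j=0$. In
both cases this is at most $2d_j$. So (i) follows from (\ref{Eschur}).

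For (ii), let $q$ be the order of the subgroup. If $g_j=0$, then the
subgroup acts freely outside of a single point of $\mathbb{P}^1$, so
$q\leq n_j\leq 3d_j$. If $g_j=1$, the stabilizer of a puncture has
order at most $6$, so $q\leq 6n_j=6d_j$. If $g_j\geq 2$, then any
abelian group of automorphisms has order at most $4g_j+4$ by
\cite{Nakajima}, and $4g_j+4\leq 6d_j$.
\end{proof}

\section{Ramification and interpolation}\label{Sinterpolation}
In \S\ref{Slast}, we bound the denominators needed to write a given
function on a Galois group in the form
$\tau\mapsto\sum_i a_i\tau(b_i)$. In \S\ref{Sfiltration}, we apply this
bound to matrix coefficients of pluricanonical forms.

\subsection{The last ramification group}\label{Slast}
Let $0<\vartheta<1$. Say that a function on a finite set $E$ has
\emph{type $\vartheta$} if it is nonconstant and takes some value at
least $\vartheta|E|$ times.

\begin{lemma}\label{Linterpolation}
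Let $M$ be a complete discretely valued extension of $K$ with perfect
residue field. Let $M'/M$ be a totally ramified Galois extension whose
group is a $p$-group $Q\neq 1$, and let $E$ be its last nontrivial
ramification group. Let
\[
\phi(\tau)=\sum_ia_i\,\tau(b_i)\qquad(a_i\in M',\ b_i\in\mc{O}_{M'}).
\]
Suppose that $\phi(Q)\subseteq\mc{O}_{M'}$ and that the reduction of
$\phi|_E$ has type $\vartheta$. Then
$\min_iv(a_i)\leq-\vartheta\,c(M'/M)$.
\end{lemma}

\begin{proof}
Write $c=c(M'/M)$. Let $z$ be a uniformizer of $M'$, with minimal
polynomial $f(T)$, and let $\rho=\max_{\tau\neq 1}v(\tau z-z)$. Then
$E=\{\tau: v(\tau z-z)\geq\rho\}$. For $\tau\in Q$, let $D_\tau$ be the
closed disc $v(T-\tau z)\geq\rho$, and let $v_\tau$ be its Gauss
valuation on $M'[T]$. The roots of $f$ in $D_\tau$ are the $|E|$ points
$\tau\tau'z$ with $\tau'\in E$, and they have distinct reductions in
$D_\tau$. Let $v_{\mathrm{G}}$ be the Gauss valuation of the unit disc.

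By (R2), we have $v_\tau(f)=c$ and $v(f'(\tau'z))=c-\rho$ for all
$\tau,\tau'\in Q$. Hence
\[
v_\tau\left(\frac{f(T)}{(T-\tau'z)f'(\tau'z)}\right)
=\rho-v_\tau(T-\tau'z)\geq 0.
\]
By Lagrange interpolation, a polynomial of degree less than $|Q|$ that
is integral at the roots of $f$ is integral on every $D_\tau$.

Write $b_i=h_i(z)$ with $h_i\in\mc{O}_M[T]$ of degree less than $|Q|$,
and put $U=\sum_ia_ih_i$. Let $U^\tau$ be obtained by applying $\tau$
to the coefficients of $U$. Then
$U^\tau(\tau\tau'z)=\tau(\phi(\tau'))$ for all $\tau'\in Q$. So
$U^\tau$ is integral on all the discs, and its reduction on $D_\tau$
has degree at least $\vartheta|E|$. The residue field is infinite, so
there is an $\mc{O}_{M'}$-linear combination $W$ of the $U^\tau$ whose
reduction on \emph{every} $D_\tau$ has degree at least $\vartheta|E|$.
Thus $v_\tau(W)=0$, and $W$ has at least $\vartheta|E|$ zeros in each
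$D_\tau$, counted with multiplicity.

Now factor $W$ over an algebraic closure, and consider
$v_1(W)-v_{\mathrm{G}}(W)$, where $1$ is the identity of $Q$. Every
zero makes a nonnegative contribution, and a zero in $D_\tau$
contributes $v_1(T-\tau z)$. Each disc contains exactly $|E|$ roots of
$f$, so
\[
-v_{\mathrm{G}}(W)\geq\vartheta\,v_1(f)=\vartheta c.
\]
The lemma follows, because
$v_{\mathrm{G}}(W)\geq v_{\mathrm{G}}(U)\geq\min_iv(a_i)$.
\end{proof}

\begin{prop}\label{Plast}
Let $F'/F$ be a Galois extension of complete discretely valued
extensions of $K$, whose group $Q\neq 1$ equals its wild inertia
subgroup. There exist a nontrivial central elementary abelian subgroup
$E\subseteq Q$ and a number $s>0$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item If $F\subseteq F_1\subseteq F_2\subseteq F'$, then
$\delta(F_2/F_1)\leq(1-1/p)\,s\log_p[F_2:F_1]$.
\item Let $\phi(\tau)=\sum_ia_i\tau(b_i)$ with $a_i,b_i\in F'$. If
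$\phi(Q)\subseteq\mc{O}_{F'}$ and the reduction of $\phi|_E$ has type
$\vartheta$, then $\min_iv(a_ib_i)\leq-\vartheta s$.
\end{enumerate}
\end{prop}

\begin{proof}
Define $s$ by requiring $(1-1/p)s$ to be the largest value of
$\delta(F_2/F_1)$ among intermediate extensions of degree $p$. Since
$Q$ is a $p$-group, (i) follows from additivity.

Let $\varpi$ be a uniformizer of $F$. For $N$ prime to $p$, put
$F_{(N)}=F(\varpi^{1/N})$. The extension $F'F_{(N)}/F_{(N)}$ has group
$Q$, equal to its wild inertia subgroup, and the logarithmic differents
of the intermediate extensions are unchanged. As $\delta\leq\dd$,
properties (R1) and (R2) show that its conductor is at least $s$.
Choose $M/F_{(N)}$ as in (R3), and let $E_N$ be the last nontrivial
ramification group of $MF'/M$. It is central and elementary abelian
(\cite[IV, \S2]{SerreLocal}). Let $E$ be a subgroup that equals $E_N$
for infinitely many $N$.

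Take such an $N$, and let $\phi$ be as in (ii). We may assume that all
$b_i\neq 0$. After moving powers of $\varpi^{1/N}$ from $b_i$ to $a_i$,
which changes neither $\phi$ nor $a_ib_i$, we have
$0\leq v(b_i)<\eps_F/N$. Lemma~\ref{Linterpolation} gives
$\min_iv(a_ib_i)<-\vartheta s+\eps_F/N$. Let $N$ tend to infinity.
\end{proof}

We call $(E,s)$ a \emph{ramification datum} for $F'/F$.

\subsection{The evaluation filtration}\label{Sfiltration}
Return to the notation of \S\ref{Sweights}, and fix $y$. Put
$\Lambda'_r=\Lambda_r\otimes_{\mc{O}_L}\mc{O}_{H'}$ and
$R'_r=R_r\otimes_k\kappa$. The group $P$ acts on
$\Lambda'_r\subseteq H^0(X,\omega_X^r)\otimes_KH'$ through the second
factor. The induced action on $R'_r$ is $\kappa$-linear, and comes from
the action of $P$ on $C$.

The points $\xi_1,\dots,\xi_n\in X(H)$ given by the projections extend
to $\mc{O}_{H'}$-points of $\mc{Y}$. Choosing generators of the modules
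$\xi_j^*\omega^r$, we obtain an evaluation map
\[
\ev=(\ev_1,\dots,\ev_n)\colon\Lambda'_r\longrightarrow\mc{O}_{H'}^n.
\]
For $\lambda\geq 0$, let $\Fil^\lambda R'_r$ be the set of reductions
of those $f\in\Lambda'_r$ with $v(\ev_j(f))\geq\lambda$ for all $j$.
This is a decreasing filtration with $\Fil^0R'_r=R'_r$, and
\begin{equation}\label{Emult}
\Fil^\lambda R'_r\cdot\Fil^{\lambda'}R'_{r'}\subseteq
\Fil^{\lambda+\lambda'}R'_{r+r'}.
\end{equation}

By the theory of elementary divisors, there are bases $(f_i)$ of
$\Lambda'_r$ and $(u_i)$ of $\mc{O}_{H'}^n$ in which $\ev$ is diagonal,
say $\ev(f_i)=\alpha_iu_i$. (We set $\alpha_i=0$ if $\ev(f_i)=0$.) Then
$\Fil^\lambda R'_r$ is spanned by the reductions of the $f_i$ with
$v(\alpha_i)\geq\lambda$. For $r=m$ the determinant of $\ev$ is
$\Delta_m^{\st}$, so
\begin{equation}\label{Eintegral}
b(y)=\sum_iv(\alpha_i)=\int_0^\infty\dim_\kappa\Fil^\lambda R'_m\,d\lambda.
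\end{equation}

\begin{prop}\label{Pshift}
Let $Q\neq 1$ be a subgroup of $P$, and let $(E,s)$ be a ramification
datum for $H'/H'^Q$. Let $\ol{f}\in\Fil^\lambda R'_r$, and let
$\ol{\psi}$ be a linear form on $R'_r$. If the function
$\tau\mapsto\ol{\psi}(\tau\ol{f})$ on $E$ has type $\vartheta$, then
$\ol{\psi}$ does not vanish on $\Fil^{\lambda+\vartheta s}R'_r$.
\end{prop}

\begin{proof}
Put $\mu=\lambda+\vartheta s$, and suppose that $\ol{\psi}$ vanishes on
$\Fil^\mu R'_r$. Then $\ol{\psi}$ lifts to an $\mc{O}_{H'}$-linear
combination $\psi$ of those dual basis vectors $f_i^*$ with
$v(\alpha_i)<\mu$. Since $f_i^*=\alpha_i^{-1}u_i^*\circ\ev$, we can
write $\psi=\sum_j\gamma_j\ev_j$ with $v(\gamma_j)>-\mu$. Lift $\ol{f}$
to $f\in\Lambda'_r$ with $v(\ev_j(f))\geq\lambda$ for all $j$.

Each $\xi_j$ is an $H$-rational point. So $\ev_j=\eta_j\ev'_j$, where
$\eta_j\in H'^\times$ and $\ev'_j$ is a linear form defined over $H$.
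Therefore
\[
\psi(\tau f)=\sum_j\gamma_j\eta_j\cdot\tau\big(\ev'_j(f)\big)
\qquad(\tau\in Q).
\]
This function takes integral values, and its reduction on $E$ has type
$\vartheta$. But
\[
v\big(\gamma_j\eta_j\ev'_j(f)\big)>\lambda-\mu=-\vartheta s
\]
for every $j$, contradicting Proposition~\ref{Plast}(ii).
\end{proof}

\section{Proof of Theorem~\ref{Tmain}}\label{Smain}
Let $X$ be a curve, and fix $y$. Let $C_j$ run over the irreducible
components of $C$, and let $U_j$ be the part of $C_j$ in the smooth
locus of $C$. Define $g_j$, $n_j$, and $d_j$ as in Lemma~\ref{Lgroups}.
Then $d_j$ is the degree of $\omega$ on $C_j$.

Let $S_{j,r}$ be the space of sections of $\omega^r$ on the
normalization of $C_j\otimes_k\kappa$ that vanish at the $n_j$
punctures. Extension by zero embeds $\bigoplus_jS_{j,r}$ into $R'_r$.
The line bundle defining $S_{j,r}$ has degree $(r-1)d_j+2g_j-2$, so
Riemann--Roch gives
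\begin{equation}\label{Edimension}
\dim S_{j,r}\geq(r-1)d_j+g_j-1\geq(r-2)d_j.
\end{equation}

We construct a chain of subgroups $P=Q_0\supsetneq Q_1\supsetneq\cdots$
ending in the trivial group. Given $Q_i\neq 1$, let $(E_i,s_i)$ be a
ramification datum for $H'/H'^{Q_i}$. Let $J_i$ be the set of $j$ such
that $E_i$ does not fix $C_j$ pointwise. This set is nonempty because
$G$ acts faithfully on $C$, and it is stable under $Q_i$ because $E_i$
is central. Let $Q_{i+1}$ be the kernel of the action of $Q_i$ on
$\coprod_{j\in J_i}U_j$. All the later groups $E_{i'}$ lie in
$Q_{i+1}$, so the sets $J_i$ are pairwise disjoint. Put
\[
\mu_j=(1-1/p)\,s_i\quad(j\in J_i),\qquad
\Theta=\sum_i\sum_{j\in J_i}\mu_jd_j.
\]

\begin{lemma}\label{Lupper}
We have $\delta(y)\leq 4\Theta$.
\end{lemma}

\begin{proof}
By Proposition~\ref{Plast}(i) and Lemma~\ref{Lgroups}(i),
\[
\delta\big(H'^{Q_{i+1}}/H'^{Q_i}\big)\leq(1-1/p)\,s_i\log_p[Q_i:Q_{i+1}]
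\leq 4\sum_{j\in J_i}\mu_jd_j.
\]
Now sum over $i$.
\end{proof}

\begin{lemma}\label{Lsection}
If $j\in J_i$, then some $\theta_j\in\Fil^{\mu_j}R'_8$ does not vanish
identically on $C_j$.
\end{lemma}

\begin{proof}
Choose $z\in U_j(k)$ not fixed by $E_i$. By Lemma~\ref{Lgroups}(ii),
the orbit $E_iz$ meets $C_j$ in at most $6d_j$ points. The line bundle
defining $S_{j,8}$ has degree $7d_j+2g_j-2\geq 6d_j+2g_j-1$, so these
points impose independent conditions on it. Hence there is
$\ol{f}\in S_{j,8}$ that is nonzero at $z$ and zero at every other
point of $E_iz$.

Let $\ol{\psi}$ be evaluation at $z$. For $\tau\in E_i$, we have
$\ol{\psi}(\tau\ol{f})\neq 0$ if and only if $\tau$ fixes $z$. The
stabilizer of $z$ has index at least $p$, so this function has type
$1-1/p$. Apply Proposition~\ref{Pshift} with $\lambda=0$.
\end{proof}

\begin{lemma}\label{Llower}
If $m\geq 76$, then $b(y)\geq(9m-378)\,\Theta$.
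\end{lemma}

\begin{proof}
Let $j\in J_i$ and $1\leq t\leq 9$. By (\ref{Emult}) and
Lemma~\ref{Lsection}, multiplication by $\theta_j^t$ embeds
$S_{j,m-8t}$ into $S_{j,m}\cap\Fil^{t\mu_j}R'_m$. The subspaces
$S_{j,m}$ are linearly independent. So (\ref{Eintegral}) and
(\ref{Edimension}) give
\[
b(y)\geq\sum_i\sum_{j\in J_i}\mu_j\sum_{t=1}^{9}(m-8t-2)\,d_j
=(9m-378)\,\Theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By Lemmas~\ref{Lupper} and \ref{Llower}, condition (A) of
Proposition~\ref{Pcriterion} holds with $\beta=(9m-378)/4m$. This
exceeds $1$ for $m\geq 76$. Condition (B) follows from
Lemma~\ref{Linertia}.
\end{proof}

\section{The canonical determinant}\label{Scanonical}

\subsection{Proof of Theorem~\ref{Tcanonical}}
Let $X$ be a curve, take $m=1$, assume that $p$ is odd, and fix $y$.
Put $d=p-1$ if $X_L$ is a Mumford curve, and $d=(p-1)/2$ otherwise. The
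group $G$ acts faithfully on the semi-abelian variety $A_0=\Pic^0(C)$
(\cite[Theorem~1.13]{DM}). Its cotangent space is $R_1$, and it is a
torus in the Mumford case.

We construct a new chain $P=Q_0\supsetneq Q_1\supsetneq\cdots$,
together with semi-abelian subvarieties
$A_0\supseteq A_1\supseteq\cdots$ such that $Q_i$ acts faithfully on
$A_i$. Given $Q_i\neq 1$, let $(E_i,s_i)$ be a ramification datum for
$H'/H'^{Q_i}$. The idempotents of $\Q[E_i]$ decompose $A_i$, up to
isogeny, into isotypic components. These are stable under $Q_i$,
because $E_i$ is central. Choose one on which $E_i$ acts nontrivially,
let $A_{i+1}$ be the sum of the others, and put $B_i=A_i/A_{i+1}$. Let
$Q_{i+1}$ be the kernel of the action of $Q_i$ on $B_i$. It acts
faithfully on $A_{i+1}$, since it acts faithfully and semisimply on the
rational $\ell$-adic Tate module of $A_i$.

The group $E_i$ acts on $B_i$ through a quotient of order $p$. Let
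$\sigma_i\in E_i$ generate this quotient. Then
$1+\sigma_i+\cdots+\sigma_i^{p-1}=0$ on $B_i$, so the Tate module of
$B_i$ has rank $(p-1)r_i$ for an integer $r_i$. In particular
$\dim B_i\geq dr_i$. By (\ref{Eschur}) and Proposition~\ref{Plast}(i),
\begin{equation}\label{Eupper}
\delta(y)\leq\sum_i(1-1/p)\,s_i\log_p[Q_i:Q_{i+1}]\leq\sum_ir_is_i.
\end{equation}

Let $W_i\subseteq R'_1$ be the annihilator of $\Lie(A_i)$. Then
$V_i=W_{i+1}/W_i$ is the cotangent space of $B_i$, with scalars
extended to $\kappa$. We give it the filtration induced from $R'_1$.

\begin{lemma}\label{Ljordan}
For $1\leq t\leq d-1$, we have $\dim\Fil^{ts_i/p}V_i\geq(d-t)r_i$.
\end{lemma}

\begin{proof}
We first claim that $\sigma_i-1$ maps $\Fil^\lambda V_i$ into
$\Fil^{\lambda+s_i/p}V_i$. Let $\ol{f}\in W_{i+1}\cap\Fil^\lambda R'_1$.
If the claim fails for the class of $\ol{f}$, there is a linear form
$\ol{\psi}$ that vanishes on $W_i+\Fil^{\lambda+s_i/p}R'_1$ and not on
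$(\sigma_i-1)\ol{f}$. The function $\tau\mapsto\ol{\psi}(\tau\ol{f})$ on
$E_i$ is then nonconstant, and it is constant on the subgroup of index
$p$ that acts trivially on $B_i$. So it has type $1/p$, which
contradicts Proposition~\ref{Pshift}.

On $B_i$, the endomorphism $(\sigma_i-1)^{p-1}$ is $p$ times an
automorphism. Multiplication by $p$ has degree $p^{(p-1)r_i}$, so
$\sigma_i-1$ is an isogeny of degree $p^{r_i}$. The Lie algebra of its
kernel thus has dimension at most $r_i$. Hence $(\sigma_i-1)^t$ has
rank at least $\dim B_i-tr_i\geq(d-t)r_i$ on $V_i$. By the claim, its
image lies in $\Fil^{ts_i/p}V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tcanonical}]
We have $\dim\Fil^\lambda R'_1\geq\sum_i\dim\Fil^\lambda V_i$.
Therefore (\ref{Eintegral}), Lemma~\ref{Ljordan}, and (\ref{Eupper})
give
\[
b(y)\geq\frac{1}{p}\binom{d}{2}\sum_ir_is_i
\geq\frac{1}{p}\binom{d}{2}\,\delta(y).
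\]
The inequality $\binom{d}{2}>p$ holds for $d=(p-1)/2$ when $p\geq 13$,
and for $d=p-1$ when $p\geq 5$. So condition (A) holds, and we conclude
by Lemma~\ref{Linertia} and Proposition~\ref{Pcriterion}.
\end{proof}

\subsection{An example ($p=5,7$)}\label{Sexample}
Let $p\in\{5,7\}$ and $K=k((t))$. Let $X$ be the curve of genus
$g=(p-1)/2$ with affine equation
\[
w^2=u^p-u+t^{1-2p}.
\]
It acquires good reduction over $L=K(\alpha)$, where
$\alpha^p-\alpha+t^{1-2p}=0$, and $\Gal(L/K)\cong\Z/p$ acts faithfully
on the special fiber. We have $\delta(L/K)=(p-1)(2p-1)/p$. The forms
$(u-\alpha)^i\,du/w$ with $0\leq i<g$ are a basis of $\Lambda_1$.

Put $U=t^2u$ and $W=t^pw$. The equation becomes
$W^2=U^p-t^{2p-2}U+t$, which has integral special fiber. Form
$\Delta_1$ from the differentials
\[
U^i\,dU/W=t^{2i+2-p}\,u^i\,du/w\qquad(0\leq i<g).
\]
Then $c_1=\sum_i(p-2-2i)=g^2$. These differentials have linearly
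independent reductions, so the $g$th power of the special fiber is a
divisor over $X^g$ of weight $1$. On the other hand,
$w_1=1+\delta(L/K)-g^2$ equals $21/5$ for $p=5$ and $22/7$ for $p=7$.
So $\Delta_1$ does not detect $L$.

\section{Varieties of higher dimension}\label{Shigher}

\begin{proof}[Proof of Theorem~\ref{Thigher}]
Choose a multiple $r$ of the Cartier index such that $R_r$ embeds $C$
in projective space and any $|G|$ distinct closed points impose
independent conditions on $R_r$. Let $m=hr$. We check the conditions of
Proposition~\ref{Pcriterion} for large $h$.

For (A), fix $y$. We may assume that $P\neq 1$, since otherwise
$\delta(y)=0$. Let $(E,s)$ be a ramification datum for $H'/H'^P$. By
Proposition~\ref{Plast}(i), we have $\delta(y)\leq s\log_p|G|$. The
action on the reduced scheme $C$ is faithful, so some closed point $z$
is not fixed by $E$. Choose $\ol{f}\in R_r$ that is nonzero at $z$ and
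zero on the rest of $Ez$. As in Lemma~\ref{Lsection},
Proposition~\ref{Pshift} gives $\theta\in\Fil^{s/2}R'_r$ with
$\theta(z)\neq 0$.

Let $C_1$ be an irreducible component of $C$ through $z$. It has
positive dimension and is embedded by $R_r$, so the restriction of
$R'_{ir}$ to $C_1$ has dimension at least $i+1$. By (\ref{Emult}), for
$1\leq t\leq h$ the subspace $\theta^tR'_{(h-t)r}$ lies in
$\Fil^{ts/2}R'_m$, and its dimension is at least $h-t+1$. Now
(\ref{Eintegral}) gives $b(y)\geq sh^2/4$. Hence (A) holds once
$h>4r\log_p|G|$.

For (B), note that the fixed locus of each $\tau\neq 1$ in $G$ is a
proper closed subset of $C$. For large $h$, each of these finitely many
subsets lies in the zero locus of a nonzero element of $R_m$. Suppose
that $\tau\neq 1$ lies in the inertia group of $H'/H$. Then the
reductions of $\xi_1,\dots,\xi_n$ all lie in its fixed locus. So the
reduction of $\ev$ is not injective on $R'_m$, and $b(y)>0$. This
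proves (B).
\end{proof}

\end{document}
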